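\documentclass[12pt,reqno]{amsart}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Twisted Grassmann graphs by switching]
{A direct proof that twisted Grassmann graphs arise by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Munemasa's theorem that Godsil--McKay
switching turns the Grassmann graph $J_q(2e+1,e+1)$ into the twisted
Grassmann graph. The proof uses no designs and computes no numbers of
neighbors: a change of basis shows that the partition is equitable,
and the polarity defining the partition supplies the isomorphism.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

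In 2005, Van Dam and Koolen \cite{vDK} found distance-regular graphs of
arbitrarily large diameter which are not vertex-transitive. They are
known as the twisted Grassmann graphs. Background on these and other
distance-regular graphs can be found in \cite{BCN,DKT}.

Let $q$ be a prime power and $e$ a positive integer. Fix a hyperplane
$H$ of $V=\GF(q)^{2e+1}$, and write $\qbinom{W}{k}$ for the collection
of subspaces of dimension $k$ of a space $W$. Joining two members of
$\qbinom{V}{e+1}$ when they meet in dimension $e$ gives the Grassmann
graph $\Gamma=J_q(2e+1,e+1)$. Put
\[
D=\qbinom{H}{e+1},\qquad
\cA=\qbinom{V}{e+1}\setminus D,\qquad
\cB=\qbinom{H}{e-1}.
\]
The twisted Grassmann graph $\tilde{J}_q(2e+1,e)$ is the following
graph on $\cA\cup\cB$. On $\cA$ it agrees with $\Gamma$, two members of
$\cB$ are joined when they meet in dimension $e-2$, and a member of
$\cA$ is joined to the members of $\cB$ that it contains.

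Throughout, $\sigma$ is an arbitrary polarity of $H$, that is, an
involution on the subspaces of $H$ which reverses inclusion. It
reverses maximal chains, so $\dim\sigma(X)=2e-\dim X$. It also turns
the sum $X+Y$ into the intersection $\sigma(X)\cap\sigma(Y)$, so
\begin{equation}\label{dim}
\dim(\sigma(X)\cap\sigma(Y))=\dim(X\cap Y)+2e-\dim X-\dim Y
\end{equation}
for all subspaces $X,Y$ of $H$.

Munemasa \cite{Mu} used $\sigma$ to define a Godsil--McKay switching of
$\Gamma$, and proved that the switched graph $\tilde{\Gamma}$ is the
twisted Grassmann graph. He first shows, by double counting, that
equitable partitions of $J_q(2e,e)$ lift to $\cA$. He then compares
sizes of block intersections to identify $\tilde{\Gamma}$ with the
block graph $\Delta(e,q)$ of a design of Jungnickel and Tonchev
\cite{JT}. Finally he invokes the theorem of Munemasa and Tonchev
\cite{MT} that $\tilde{J}_q(2e+1,e)\cong\Delta(e,q)$, which rests on a
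second computation of block intersections. We know of no other proof in
the literature; Ihringer \cite[Section~2]{I} recalls the result without
proof before adapting the construction to the graph $D_{5,5}(q)$.

Here we replace the first of these three steps by a change of basis,
and the other two by a direct check of the map $\psi$ which fixes $\cA$
and acts as $\sigma$ on $D$. The two routes are related as follows.
\[\begin{CD}
\Gamma @>\text{switching}>> \tilde{\Gamma} @>\psi>> \tilde{J}_q(2e+1,e)\\
@. @V\text{\cite{Mu}}VV @VV\text{\cite{MT}}V\\
 @. \Delta(e,q) @= \Delta(e,q)
\end{CD}\]
The vertical maps distort the members of $\cA$ in the same way, so the
distortions cancel in $\psi$ and never have to be analyzed. Our proof
needs nothing beyond elementary linear algebra.

The partition, the switching rule in Lemma~\ref{lem:rule}, and the use
of \eqref{dim} for $e$-dimensional subspaces are taken from \cite{Mu};
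the calculation \eqref{dim} also occurs in \cite{MT}. Deriving
equitability from symmetry is a standard idea, applied to switching
with orbit partitions by Kubota \cite{K}, for example. Only the two
shortcuts above are claimed as new.

\section{Godsil--McKay switching}\label{sec:2}

Suppose that the vertex set of a graph is divided into a set $D$ and
further sets, called cells, subject to two conditions.
\begin{enumerate}
\item[(i)] The cells form an equitable partition of their union: for
any cells $C$ and $C'$, possibly equal, all vertices of $C$ have
equally many neighbors in $C'$.
\item[(ii)] Each vertex of $D$ is adjacent to none, exactly half, or
all of each cell.
\end{enumerate}
Godsil--McKay switching \cite{GM} is the following operation: whenever
a vertex of $D$ is adjacent to exactly half of a cell, join it to the
other half instead. All other edges are kept.

For the Grassmann graph $\Gamma$, we take $D$ as in
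Section~\ref{sec:1}. The remaining vertices are partitioned by the sets
\[
C_U=\{W\in\cA\mid W\cap H=U\}\qquad(U\in\qbinom{H}{e}).
\]
These all have the same size, because $C_U$ corresponds to the set of
complements of the hyperplane $H/U$ in the $(e+1)$-dimensional space
$V/U$. Since $\sigma$ permutes $\qbinom{H}{e}$ and $\sigma^2=1$, the
family
\[
\cC=\{C_U\cup C_{\sigma(U)}\mid U\in\qbinom{H}{e}\}
\]
is again a partition of $\cA$. Its members are our cells. The case
$\sigma(U)=U$ is allowed.

\begin{lem}\label{lem:equi}
The partition $\cC\cup\{D\}$ satisfies {\rm(i)}.
\end{lem}
\begin{proof}
Let $U,T\in\qbinom{H}{e}$, $W\in C_U$ and $i=\dim(U\cap T)$. Starting
from a basis of $U\cap T$, choose a basis $v_1,\dots,v_{2e}$ of $H$
with
\[
U=\langle v_1,\dots,v_e\rangle,\qquad
T=\langle v_{e-i+1},\dots,v_{2e-i}\rangle.
\]
Adding any $v_0\in W\setminus H$ gives a basis of $V$, and
$W=\langle v_0,\dots,v_e\rangle$. Thus $i$ determines the triple
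$(H,W,T)$ up to the action of $\GL(V)$. As $\GL(V)$ preserves
adjacency, the number of neighbors of $W$ in $C_T$ is a function $n(i)$
of $i$ alone.

The number of neighbors of $W$ in a cell $C_S\cup C_{\sigma(S)}$ is
therefore
\[
\sum_{T\in\{S,\sigma(S)\}}n(\dim(U\cap T)).
\]
By \eqref{dim} we have $\dim(\sigma(U)\cap T)=\dim(U\cap\sigma(T))$, so
replacing $U$ by $\sigma(U)$ only permutes the terms. Hence this number
is the same for all $W\in C_U\cup C_{\sigma(U)}$.
\end{proof}

\begin{lem}\label{lem:rule}
The partition $\cC\cup\{D\}$ satisfies {\rm(ii)}. After switching,
$X\in D$ is adjacent to $W\in C_U$ if and only if $\sigma(U)\subset X$.
\end{lem}
\begin{proof}
Since $W\cap X=U\cap X$, the vertex $X$ is adjacent in $\Gamma$ to all
of $C_U$ if $U\subset X$, and to none of $C_U$ otherwise. If $X$
contains both or neither of $U$ and $\sigma(U)$, then it is adjacent to
all or none of the cell $C_U\cup C_{\sigma(U)}$, and stays so.
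Otherwise, its neighbors in this cell form one of the two halves $C_U$,
$C_{\sigma(U)}$, and switching replaces that half by the other. The
stated rule holds in each case.
\end{proof}

\section{The isomorphism}

The theorem can now be read off from Lemma~\ref{lem:rule}.

\begin{theorem}[Munemasa \cite{Mu}]\label{thm}
For every polarity $\sigma$ of $H$, the graph $J_q(2e+1,e+1)$ admits
Godsil--McKay switching with the partition $\cC\cup\{D\}$, and the
switched graph $\tilde{\Gamma}$ is isomorphic to the twisted Grassmann
graph $\tilde{J}_q(2e+1,e)$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:equi} and~\ref{lem:rule} give the first assertion. Let
$\psi:\cA\cup D\to\cA\cup\cB$ be the bijection which is the identity on
$\cA$ and $\sigma$ on $D$. Switching changes nothing inside $\cA$ or
inside $D$. In particular, the two graphs agree on $\cA$. For
$X,Y\in D$, formula \eqref{dim} gives
\[
\dim(X\cap Y)=e\iff\dim(\sigma(X)\cap\sigma(Y))=e-2.
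\]
For $X\in D$ and $W\in C_U$, we have
\[
\sigma(U)\subset X\iff\sigma(X)\subset U\iff\sigma(X)\subset W,
\]
because $\sigma(X)\subset H$ and $U=W\cap H$. In each display, the left
side is adjacency in $\tilde{\Gamma}$, and the right side is adjacency
of the images under $\psi$ in $\tilde{J}_q(2e+1,e)$. So $\psi$ is an
isomorphism.
\end{proof}

We close with a by-product, which is not needed for Theorem~\ref{thm}.
Switching in general guarantees only that the spectrum is preserved,
but our argument also recovers the result of \cite{vDK} that
$\tilde{J}_q(2e+1,e)$ is distance-regular. Recall that $\Gamma$ is
distance-regular of diameter $e$, the distance between $W$ and $W'$
being $e+1-\dim(W\cap W')$ \cite[Section~9.3]{BCN}. Let $A_0,\dots,A_e$
be its distance matrices. In verifying (i) and (ii), we needed only
that adjacency is invariant under $\GL(V)$, and that $X\in D$ is
adjacent to all or none of $C_U$. Both facts hold for every distance
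graph of $\Gamma$, the second again because $W\cap X=U\cap X$ for
$W\in C_U$.

By \cite{GM}, switching replaces an adjacency matrix $A$ by $QAQ$,
where $Q$ is block diagonal with a block $\frac{2}{|C|}J-I$ for each
cell $C$ and a block $I$ for $D$. Here $J$ denotes an all-one matrix,
and $Q^2=I$, $QJQ=J$. Thus the $\tilde{A}_j=QA_jQ$ are
$(0,1)$-matrices with sum $J$ and $\tilde{A}_0=I$, and they inherit
from the $A_j$ the recurrence
\[
\tilde{A}_1\tilde{A}_j
=b_{j-1}\tilde{A}_{j-1}+a_j\tilde{A}_j+c_{j+1}\tilde{A}_{j+1}
\qquad(0\le j\le e),
\]
where terms with indices out of range are omitted. Since
$c_1,\dots,c_e>0$, the power $\tilde{A}_1^{\,j}$ is a linear
combination of $\tilde{A}_0,\dots,\tilde{A}_j$ in which $\tilde{A}_j$
has a positive coefficient. Hence $\tilde{A}_j$ is the distance-$j$
matrix of $\tilde{\Gamma}$, and the recurrence says that
$\tilde{\Gamma}$ is distance-regular with the intersection array
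of~$\Gamma$.

\end{document}
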